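# The risk of interpolation from heterogeneous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the risk of the minimum-norm interpolator, and of ridge regression, trained on pooled data from several sources and tested on an arbitrary distribution. The covariances need not commute or be well conditioned, and the dimension may be infinite. Each source may have its own nonlinear labelling rule. The only spectral hypothesis is that one explicit number ν, the residual degrees of freedom, exceeds a power of log n. The resulting rate is optimal up to logarithms, even close to the double-descent peak. As an application, we show that power-law sources with the same regression function, each giving bounded risk alone, can give polynomially diverging risk when pooled.

## 1. Introduction

Song, Gu, Bhattacharya and Sur [1] asked how well a single interpolator, fitted to data pooled from different distributions, predicts on a target distribution. The best previous results are as follows.

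- **Pooled interpolation.** The paper [1] treats well-conditioned covariances in dimension $p\asymp n$, away from the interpolation threshold, with additive error $O(p^{-1/12})$. It needs either equal covariances, or two commuting covariances and a common regression vector. It leaves three cases open: non-commuting covariances, simultaneous covariate and model shift, and covariate shift with more than two sources. Rezaei et al. [2] add mean shifts, still assuming commutation when $p>n$. The underparametrized problem is treated in [3].
- **Ridge regression with general covariances.** The relevant fixed-point equations go back to Wagner et al. [4]. Louart [5] proves additive approximations for non-commuting covariances, which are not uniform as the ridge vanishes. Huang et al. [6] study dependent and degenerate designs, using a vanishing ridge as a proxy for interpolation.
- **Dimension-free theory for one source.** Cheng and Montanari [7] and Misiakiewicz and Saeed [8] prove multiplicative approximations. Their errors contain powers of the inverse ridge or of related spectral ratios, and interpolation requires further spectral conditions.
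- **Dimension-free theory for several sources.** Wu, Chen, Misiakiewicz and Mondelli [9] prove an additive approximation for a positive ridge, a fixed number of commuting covariances, and a common linear regression function. They conjecture that commutation is unnecessary, and that a multiplicative guarantee holds over a range of parameters.

We prove one theorem that covers the three open cases of [1] simultaneously, in any dimension. It removes commutation from [9] and gives an explicit range in which the approximation is multiplicative. To our knowledge it is new even for one source, where it applies to every spectrum with enough residual degrees of freedom.

## 2. The main theorem

### Setting

Let $\mathcal H$ be a real separable Hilbert space. We use matrix notation and write $\|\cdot\|_F$ for the Hilbert–Schmidt norm.

Source $k\in\{1,\dots,K\}$ provides $n_k$ copies of a square-integrable pair $(x,y)\in\mathcal H\times\mathbb R$. All $n=\sum_k n_k$ samples are independent. Put
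$$\Sigma_k=\mathbb E_k\,xx^\top,\qquad R_k(b)=\mathbb E_k(y-x^\top b)^2 .$$
Fix $\lambda_1,\dots,\lambda_K\ge0$, and let $\lambda_{(i)}$ be the value for the source of sample $i$. With design $X$ and label vector $\mathbf y$, define
$$\hat\beta=X^\top\big(XX^\top+\operatorname{diag}(\lambda_{(i)})\big)^{+}\mathbf y .$$
If all $\lambda_k=0$, this is the pooled minimum-norm interpolator. If all $\lambda_k>0$, it minimizes $\|b\|^2+\sum_i(y_i-x_i^\top b)^2/\lambda_{(i)}$.

**Assumption (A).** There is $L\ge1$ such that, for every source $k$, bounded symmetric $B$, and $b\in\mathcal H$,
$$\|x^\top Bx-\operatorname{tr}\Sigma_kB\|_{L^4}\le L\|\Sigma_k^{1/2}B\Sigma_k^{1/2}\|_F,\qquad \|y-x^\top b\|_{L^8}\le L\|y-x^\top b\|_{L^2}.$$

The first inequality holds for affine images of independent standardized variables with bounded eighth moments, and under the concentration assumptions of [7, 9]. The second is only a moment condition. It allows nonlinear labels and noise that depends on $x$.

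**Assumption (R).** For every nonempty set $I$ of sources with $\lambda_k=0$, we have $\sum_{k\in I}n_k<\operatorname{rank}\sum_{k\in I}\Sigma_k$.

This says that the interpolated part of the problem is overparametrized.

### The deterministic model

Define weights $a_k>0$ by
$$a_k=\frac1{\lambda_k+\operatorname{tr}\Sigma_k\bar G},\qquad \bar G=\Big(I+\sum_k n_ka_k\Sigma_k\Big)^{-1}.\tag1$$
Define a centre $\bar\beta$, a covariance $C$, and numbers $r_k$ by
$$\bar\beta=\arg\min_b\Big\{\|b\|^2+\sum_kn_ka_kR_k(b)\Big\},$$
$$C=\sum_kn_ka_k^2r_k\,\bar G\Sigma_k\bar G,\qquad r_k=R_k(\bar\beta)+\operatorname{tr}\Sigma_kC.\tag2$$
Lemma 1 shows that these are well defined. Let $N=\operatorname{diag}(n_k)$ and $\bar S_{jk}=a_ja_k\operatorname{tr}(\Sigma_j\bar G\Sigma_k\bar G)$, and set
$$D=N-N\bar SN,\qquad \nu=\lambda_{\min}(D),\qquad \rho=\max_ka_kr_k,\qquad \kappa=\frac{\rho}{\min_ka_kr_k}.$$
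We take $\kappa=\infty$ if some $r_k=0$. The operator $C^\sharp=\rho(\bar G-\bar G^2)$ satisfies $C\preceq C^\sharp$, and $C^\sharp\preceq\kappa C$ when $\kappa$ is finite.

For one source, $\kappa=1$ and $\nu=n-\operatorname{tr}\Sigma^2(\Sigma+\lambda_*)^{-2}$, where $\lambda_*=1/(na_1)$ is the usual effective ridge.

A *test* is a bounded linear map $T$ from $\mathcal H$ to a Hilbert space, together with a vector $z$ in that space. For any test distribution, taking $Tb=x^\top b$ in $L^2$ and $z=\mathbb E[y\mid x]$ makes $\|Tb-z\|^2$ the excess risk. Put
$$\xi=T\bar\beta-z,\qquad \Gamma=TCT^\top,\qquad \mathcal R=\|\xi\|^2+\operatorname{tr}\Gamma .$$

**Theorem.** *There is an absolute constant $c_0$ with the following property. Assume (A) and (R), fix a test, and let $\Lambda\ge100KL\log(en)$.*

*(a) If $\nu\ge\kappa\Lambda^{c_0}$, then with probability at least $1-1/\Lambda$,*
$$\Big|\,\|T\hat\beta-z\|^2-\mathcal R\,\Big|\le\Lambda^{c_0}\Big(\sqrt{\kappa/\nu}\,\operatorname{tr}\Gamma+\|\Gamma\|_F+\sqrt{\xi^\top\Gamma\xi}\Big)\tag3$$
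*and*
$$\max_k\big|R_k(\hat\beta)/r_k-1\big|\le\Lambda^{c_0}\sqrt{\kappa/\nu}.\tag4$$

*(b) If only $\nu\ge\Lambda^{c_0}$, then (3) holds with the same probability after replacing $\kappa$ by $1$ and $\Gamma$ by $TC^\sharp T^\top$ on its right side.*

The relative error in (3) is at most $\Lambda^{c_0}\big(\sqrt{\kappa/\nu}+2\sqrt{\|\Gamma\|/\mathcal R}\big)$, however small or large $\mathcal R$ is. Both $K$ and $L$ may grow as small powers of $\nu/\kappa$.

**Optimality.** Up to constants, $\|\Gamma\|_F+\sqrt{\xi^\top\Gamma\xi}$ is the standard deviation of the risk of a Gaussian vector with mean $\bar\beta$ and covariance $C$.

For the first term, take one source with independent $x\sim N(0,I_p)$ and $y\sim N(0,1)$, and $\lambda=0$. Then $1/\nu=1/n+1/(p-n)$, and $\|\hat\beta\|^2$ is distributed as a ratio $\chi^2_n/\chi^2_{p-n+1}$ of independent variables. Its relative fluctuations have order $\nu^{-1/2}$. So neither this rate nor the requirement that $\nu$ be large can be improved beyond logarithms.

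**Averaging over noise.** The papers [1, 9] average over independent label noise, conditionally on $X$. That average depends only on the noise variances, so we may take the noise Gaussian. The deviation $f$ in (3) or (4) is then a quadratic Gaussian polynomial given $X$. Hypercontractivity and the Paley–Zygmund inequality give
$$\mathbb P\big(|f|\ge\tfrac12|\mathbb E[f\mid X]|\ \big|\ X\big)\ge1/144.$$
Hence the theorem also holds for the averaged risk, after enlarging $c_0$.

**Limitations.** We use eight moments, whereas the covariate-shift theorem of [1] needs only slightly more than four. Our tail bounds are polynomial. We do not optimize the logarithms or claim that the dependence on $\kappa$ is sharp.

### The fixed point

Write $M=\bar SN$, a matrix with nonnegative entries.

**Lemma 1.** *Under (R), equations (1) and (2) have unique solutions. They are the limits of the solutions for $(\lambda_k+s)_k$ as $s\downarrow0$. Moreover,*
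$$1-\sum_kM_{jk}=a_j(\lambda_j+\operatorname{tr}\Sigma_j\bar G^2)>0,\qquad \min_j n_j\Big(1-\sum_kM_{jk}\Big)\le\nu\le\min_jn_j.\tag5$$

*Proof.* With $a_k=e^{t_k}$, equation (1) describes the critical points of
$$\Phi(t)=\log\det\Big(I+\sum_kn_ke^{t_k}\Sigma_k\Big)+\sum_kn_k(\lambda_ke^{t_k}-t_k).$$
The Hessian has nonpositive off-diagonal entries and positive row sums $n_ja_j(\lambda_j+\operatorname{tr}\Sigma_j\bar G^2)$. Thus $\Phi$ is strictly convex. At a critical point its Hessian is $D=N(I-M)$. Diagonal dominance and $D_{jj}\le n_j$ give (5).

If all $\lambda_k>0$, then $\Phi$ is coercive and has a critical point. In general, use $\lambda_k+s$ and let $s\downarrow0$. The weights are bounded below.

Suppose that along a subsequence the weights in a nonempty set $I$ diverge and the others stay bounded. Then $\lambda_k=0$ on $I$. With $U=\sum_{k\in I}n_ka_k\Sigma_k$ and a fixed $c>0$,
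$$\sum_{k\in I}n_k\ge\operatorname{tr}U\bar G\ge\operatorname{tr}U(c+U)^{-1}\longrightarrow\operatorname{rank}\sum_{k\in I}\Sigma_k .$$
This contradicts (R). So the weights converge to the unique solution of (1).

Finally, (2) is the linear system $(I-M)(a_kr_k)_k=(a_kR_k(\bar\beta))_k$, and $(I-M)^{-1}=\sum_{i\ge0}M^i$. ∎

## 3. Consequences

In this section $K$ and $L$ are fixed, and (A) is assumed.

### Simultaneous shifts, up to the interpolation threshold

**Corollary 1.** *Fix $\tau\in(0,1)$. Let $\mathcal H=\mathbb R^p$ with $p>n$, and let all $\lambda_k=0$. Suppose $n_k\ge\tau n$ and $\tau I\preceq\Sigma_k\preceq\tau^{-1}I$. Suppose source $k$ has labels $x^\top\beta_k$ plus independent centred noise, where $\|\beta_k\|\le1/\tau$ and the noise variance lies in $[\tau,1/\tau]$. If $p-n$ exceeds a fixed power of $\log n$, then with probability tending to one,*
$$\max_k\big|R_k(\hat\beta)/r_k-1\big|\le\frac{(\log n)^{O(1)}}{\sqrt{\min(n,p-n)}}.$$

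*Proof.* Equation (1) gives $\operatorname{tr}\bar G=p-n$, and $\bar G$ has condition number at most $\tau^{-2}$. Hence $\bar G\succeq\tau^2(1-n/p)I$, and (5) gives $\nu\ge\tau^3n(p-n)/p$. All $a_k$ are comparable to $1/(p-n)$. All $r_k$ are comparable to $1+\|\bar\beta\|^2+\operatorname{tr}C$. So $\kappa$ is bounded, and (4) applies. ∎

This covers the three open cases of [1]. When all $\Sigma_k=I$, we get $a_k=1/(p-n)$ and $\bar\beta=\sum_k n_k\beta_k/p$, and (2) reduces to their isotropic formula.

### Ridge regression without commutation

Take a common ridge $\lambda>0$ and test on source $j$. For a common linear regression function, $\mathcal R$ is the formula of [9, Theorem 2], whose effective sample sizes are $\lambda n_ka_k$.

Put $\chi=1+\max_k\operatorname{tr}(\Sigma_k\bar G)/\lambda$. Then $1/(\lambda\chi)\le a_k\le1/\lambda$, and (5) gives $\nu\ge n_{\min}/\chi$. The operator $TC^\sharp T^\top$ has trace at most $\rho/a_j$ and norm at most $\rho/(n_ja_j)$. If $n_{\min}\ge\chi\Lambda^{c_0}$, part (b) therefore bounds the error by
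$$3\Lambda^{c_0}\chi^{3/2}\,n_{\min}^{-1/2}\max_kr_k .$$
Thus their formula holds for non-commuting covariances, as conjectured. Part (a) gives the multiplicative version.

### Pooling can turn bounded risk into diverging risk

Equations (1) and (2) show that interpolation implicitly gives source $k$ the weight $a_k=1/\operatorname{tr}\Sigma_k\bar G$. They also give $r_j\ge M_{jk}(a_k/a_j)r_k$. So a source with a rapidly decaying spectrum can receive a large weight and pass amplified noise to the other sources.

**Corollary 2.** *Fix $\alpha_1,\dots,\alpha_K>1$, with maximum $\alpha_*$. There is $c>0$ such that the following holds for $n^{-c}\le\tau\le1/2$. Let $\mathcal H=\ell^2$, let all $\lambda_k=0$, and suppose*
$$n_k\ge\tau n,\qquad \tau\operatorname{diag}(i^{-\alpha_k})\preceq\Sigma_k\preceq\tau^{-1}\operatorname{diag}(i^{-\alpha_k}).$$
*Suppose all sources have labels $x^\top\beta$ plus independent centred noise, where $\|\beta\|\le1/\tau$ and the noise variances lie in $[\tau,1/\tau]$. Then with probability tending to one, for every $k$,*
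$$\tau^{1/c}\,n^{\alpha_*-\alpha_k}\le R_k(\hat\beta)\le\tau^{-1/c}\,n^{\alpha_*-\alpha_k}.$$

For fixed $\tau$, the case $K=1$ shows that each source alone gives bounded risk. After pooling, the risk diverges on every source with $\alpha_k<\alpha_*$. This happens even if the fastest-decaying source supplies only a fraction $n^{-c'}$ of the data, for small $c'>0$.

*Proof.* Here $\asymp$ and $\gtrsim$ hide fixed powers of $\tau$. Put $U_k=n_ka_k\Sigma_k$ and $\phi(U)=\operatorname{tr}U(I+U)^{-1}$, which is monotone in $U$. Then
$$n_k=\operatorname{tr}U_k\bar G\le\phi(U_k)\le\phi\Big(\sum_jU_j\Big)=n.$$
Since $\phi(s\operatorname{diag}(i^{-\alpha}))\asymp\min(s,s^{1/\alpha})$, we get $a_k\asymp n^{\alpha_k-1}$.

Let $\Pi$ project onto the coordinates $n<i\le2n$. In the semidefinite order, $U_k\gtrsim\Pi$ and $\bar G\gtrsim\Pi$. Hence both $\operatorname{tr}(U_j\bar GU_k\bar G)$ and $\operatorname{tr}(U_j\bar G^2)$ are $\gtrsim\operatorname{tr}(\Pi\bar G\Pi\bar G)\gtrsim n$. It follows that
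$$M_{jk}\gtrsim1,\qquad 1-\sum_kM_{jk}\gtrsim1,\qquad \nu\gtrsim n.$$
Also $\bar\beta-\beta=-\bar G\beta$, so $R_k(\bar\beta)\asymp1$. The linear system for $r$ now gives $a_kr_k\asymp\max_ja_j\asymp n^{\alpha_*-1}$ for all $k$. In particular $\kappa\asymp1$. Apply (4). ∎

## 4. Proof of the theorem

We start from the population objective defining $\bar\beta$ and replace its terms by actual samples, one at a time. Cheng and Montanari [7] used such a martingale interpolation for the resolvent of a single source.

Here we also follow the estimator and a running prediction of its final covariance. We order the replacements so that an error made with $m'$ samples left per source grows by at most a factor of order $m'/m$ by the time $m$ are left. A small-ball argument, in the style of Koltchinskii and Mendelson [10], controls the last replacements.

### 4.1 Reductions and notation

We first prove (a). By Lemma 1 and the convergence of $\hat\beta$ as $s\downarrow0$, it suffices to treat positive $\lambda_k$. No constant below depends on them.

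Replace $(x,y,\lambda_k)$ in source $k$ by $(\sqrt{a_k}\,x,\sqrt{a_k}\,y,a_k\lambda_k)$. This multiplies $R_k$ and $r_k$ by $a_k$, and leaves $\hat\beta,\bar\beta,\bar G,C,\bar S,\kappa$ unchanged. So we may assume $a_k=1$, which implies $\lambda_k\le1$. With $\varepsilon=\sqrt{\kappa/\nu}$,
$$1/\nu\le\varepsilon^2,\qquad \rho/\nu\le\varepsilon^2r_k\quad\text{for all }k.\tag6$$

The matrix $P=(I-M)^{-1}\bar S=D^{-1}-N^{-1}$ is symmetric. Since $I+PN=(I-M)^{-1}$, it satisfies
$$0\le P_{jk}\le1/\nu,\qquad (I+PN)\bar S=P,\qquad (I+PN)\,(R_k(\bar\beta))_k=r.\tag7$$

From now on, $U\lesssim V$ and $U=O(V)$ mean $|U|\le\Lambda^cV$ for an absolute constant $c$ that does not depend on $c_0$. We choose $c_0$ last, so any quantity that is $\lesssim\varepsilon$ may be assumed to be at most $1/\Lambda$.

For a one-step increment, $U=O(\alpha;\gamma)$ means that, conditionally on the past,
$$|\mathbb EU|\lesssim\alpha,\qquad \operatorname{Var}U\lesssim\gamma^2.$$

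### 4.2 The path

Reveal the samples in rounds $m=\max_kn_k,\dots,2,1$. In round $m$, each *active* source, meaning one with $n_k\ge m$, reveals one sample. The order within a round is fixed.

After $t$ steps, let $m_l$ be the number of unrevealed samples of source $l$. Put $\mathbf m=\operatorname{diag}(m_l)$ and $m=\max_lm_l$. Define
$$Q_t=I+\sum_{i\le t}\frac{x_ix_i^\top}{\lambda_{(i)}},\qquad G_t=\Big(Q_t+\sum_lm_l\Sigma_l\Big)^{-1},$$
$$\beta_t=\arg\min_b\Big\{\|b\|^2+\sum_{i\le t}\frac{(y_i-x_i^\top b)^2}{\lambda_{(i)}}+\sum_lm_lR_l(b)\Big\}.$$
Thus $G_0=\bar G$, $\beta_0=\bar\beta$ and $\beta_n=\hat\beta$. We usually omit $t$ and write $\Delta$ for the next increment. Set
$$h=\lfloor\nu/\Lambda^8\rfloor,\qquad u=h/\Lambda^8,\qquad \eta=\frac1{\max(m,u)},\qquad \eta_l=\max(\eta,1/n_l).$$
Both $\eta$ and $\eta_l$ are nondecreasing in time, and $\eta\le\eta_l\lesssim1/\nu$. Summing over steps,
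$$\sum_{t<n}\frac1m\lesssim1,\qquad \sum_{s<t}\eta(s)^{1+\theta}\lesssim\eta(t)^\theta\quad(\theta=\tfrac12,1).\tag8$$

Let $S_{jl}=\operatorname{tr}(\Sigma_jG\Sigma_lG)$ and $R=(R_l(\beta))_l$. We monitor
$$\delta_l=\lambda_l+\operatorname{tr}\Sigma_lG-1,\qquad Z=(I+P\mathbf m)S-P,\qquad \Theta=(I+P\mathbf m)R .$$
By (1) and (7), their initial values are $0$, $0$ and $r$.

**One step.** Let the next sample $(x,y)$ come from source $k$. Then $m_k=m$ and $\eta_k=\eta$. Put
$$\Sigma=\Sigma_k,\qquad H=(G^{-1}-\Sigma)^{-1},\qquad g_l=\mathbb E_l\,x(y-x^\top\beta).$$
Removing one copy of $R_k$ moves the minimizer to $\beta-Hg_k$. Adding the sample then gives
$$G_{t+1}=H-qHxx^\top H,\qquad \Delta\beta=H(qex-g_k),\qquad e=y-x^\top(\beta-Hg_k),\tag9$$
where $q=1/(d+\zeta)$, $d=\lambda_k+\operatorname{tr}\Sigma H$ and $\zeta=x^\top Hx-\operatorname{tr}\Sigma H$. Since $H=G(I+\Sigma H)$,
$$\Delta G=G\Xi G,\qquad \Xi=\Sigma'-q\tilde x\tilde x^\top,\qquad \Sigma'=\Sigma+\Sigma H\Sigma,\qquad \tilde x=(I+\Sigma H)x.\tag{10}$$
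Call the step *regular* if $|\zeta|\le1/4$. At an irregular step, we instead define the next state by (9) with $q=1/d$, and then stop.

**Stopping.** Let $W=\sum_l\Sigma_l$. A state is *good* if all earlier steps were regular and, for all $j,l$:

- **(G1)** $|\delta_l|\le\Lambda^{c_1}\sqrt{\eta\eta_l}$.
- **(G2)** $|Z_{jl}|\le\Lambda^{c_2}\sqrt{\eta\eta_l}/\nu$.
- **(G3)** $|\Theta_j-r_j|\le\Lambda^{c_3}\varepsilon r_j$.
- **(G4)** $Q\succeq uW$ if $m\le h$.

The absolute constants $c_1,c_2,c_3$ will be chosen in that order. The initial state is good. Let $t_*$ be the first time the state is not good, or $n$ if there is none, and freeze all processes at $t_*$. All one-step estimates below are made at good states.

For large $c_0$, a good state satisfies
$$|\delta_l|\le1/\Lambda,\qquad S_{jl}\le P_{jl}+Z_{jl}\le2/\nu,\qquad R_l\le\Theta_l\le2r_l.\tag{11}$$
We also have $G^{-1}\succeq H^{-1}\succeq\frac12\sum_l\Sigma_l/\eta_l$. For $m\ge u$ this follows from the unrevealed terms, and for $m<u$ from (G4). Hence $H\preceq(1+2\eta)G$, and
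$$\|\Sigma_l^{1/2}H\Sigma_l^{1/2}\|\le2\eta_l,\qquad \operatorname{tr}\Sigma_lH\le2,\qquad \|\Sigma_l^{1/2}H\Sigma_l^{1/2}\|_F\le2\sqrt{\eta_l}.\tag{12}$$
The same bounds hold for $G$.

### 4.3 One-step estimates

Expectations in this subsection are conditional on the past. Let $|B|_p$ be the Schatten $p$-norm of $\Sigma^{1/2}B\Sigma^{1/2}$, and define
$$[B]=\sqrt\eta\,|B|_1+|B|_2,\qquad F=R_k\,G\Sigma G .$$

**Lemma 2.** *Let the bounded operators $B,B',J$ and the vector $v$ be determined by the past.*

1. $\operatorname{tr}B\Xi=\frac{\delta_k}{1+\delta_k}\operatorname{tr}B\Sigma+O(\sqrt\eta\,[B];\,[B])$.
2. *If $B,B'\succeq0$, then* $\operatorname{tr}(B\Xi B'\Xi)=|B|_1|B'|_1+O\big([B][B'];\ |B|_1[B']+|B'|_1[B]\big)$.
3. $|\mathbb E\,v^\top\Delta\beta|\lesssim\sqrt{\eta\,v^\top Fv}$ *and* $\|v^\top\Delta\beta\|_{L^4}\lesssim\sqrt{v^\top Fv}$.
4. *With $F_J=JFJ^\top$, we have $\|J\Delta\beta\|_{L^4}^2\lesssim\operatorname{tr}F_J$ and*
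$$\|J\Delta\beta\|^2=\operatorname{tr}F_J+O\big(\sqrt\eta\operatorname{tr}F_J+\|F_J\|_F;\ \operatorname{tr}F_J\big).$$

*The exponent hidden in part 1 does not depend on $c_1,c_2,c_3$. The others depend only on $c_1$.*

*Proof.* By (A), (11) and (12), we have $\|\zeta\|_{L^4}\lesssim\sqrt\eta$ and $d=1+\delta_k+O(\eta)\in[3/4,5/4]$. Whether or not the step is regular,
$$|q-1/d|\lesssim|\zeta|,\qquad |q-1/d+\zeta/d^2|\lesssim\zeta^2.$$
Thus $0<q\le2$, $\|q-1/d\|_{L^4}\lesssim\sqrt\eta$, and $\mathbb Eq=(1+\delta_k)^{-1}+O(\eta)$.

We have $\Sigma^{1/2}(I+H\Sigma)=(I+\Sigma^{1/2}H\Sigma^{1/2})\Sigma^{1/2}$, and the first factor on the right is within $2\eta$ of $I$. So $\tilde x^\top B\tilde x$ has mean $\operatorname{tr}B\Sigma+O(\eta|B|_1)$. By (A), its centred part has $L^4$ norm $\lesssim|B|_2$. Therefore $U_B=q\,\tilde x^\top B\tilde x$ satisfies
$$\mathbb EU_B=\frac{\operatorname{tr}B\Sigma}{1+\delta_k}+O(\sqrt\eta\,[B]),\qquad \|U_B-\mathbb EU_B\|_{L^4}\lesssim[B].\tag{13}$$
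Part 1 follows, because $\operatorname{tr}B\Sigma'=\operatorname{tr}B\Sigma+O(\eta|B|_1)$.

For the remaining parts, (G1) gives $\delta_k\lesssim\eta$ and hence $\|q-1\|_{L^4}\lesssim\sqrt\eta$. Expand
$$\operatorname{tr}(B\Xi B'\Xi)=U_BU_{B'}-2U_{B\Sigma'B'}+\operatorname{tr}(B\Sigma'B'\Sigma').$$
Since $|B\Sigma'B'|_1\lesssim|B|_2|B'|_2$, the last two terms have $L^2$ norm $\lesssim|B|_2|B'|_2$. Apply (13) and Hölder's inequality to the first term, using $\sqrt\eta|B|_1\le[B]\le2|B|_1$. This proves part 2.

By Cauchy–Schwarz, $g_k=\Sigma^{1/2}g_0$ for some $g_0$ with $\|g_0\|^2\le R_k$. Thus $\|\Sigma^{1/2}Hg_k\|\le2\eta\sqrt{R_k}$, and
$$\mathbb Ee^2=(1+O(\eta))R_k,\qquad \|e\|_{L^8}\lesssim\sqrt{R_k},\qquad \mathbb E\,ex=g_k+\Sigma Hg_k .$$
Assumption (A) for rank-one operators gives $\|v^\top Hx\|_{L^8}^2\lesssim v^\top G\Sigma Gv$. Also
$$\mathbb E\,v^\top\Delta\beta=\mathbb E[(q-1)e\,v^\top Hx]+v^\top H\Sigma Hg_k .$$
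Hölder's inequality now gives part 3. Summing over an orthonormal basis gives the $L^4$ bound in part 4.

Finally, put $B=HJ^\top JH$. Then $R_k|B|_1=(1+O(\eta))\operatorname{tr}F_J$ and $R_k|B|_2\lesssim\|F_J\|_F$. In
$$\|J\Delta\beta\|^2=q^2e^2x^\top Bx-2qe\,x^\top Bg_k+g_k^\top Bg_k,$$
the last two terms have expectation $O(R_k|B|_\infty)$. In the expectation of the first, replacing $q^2$ by $1$ costs $O(\sqrt\eta R_k|B|_1)$. Then replacing $x^\top Bx$ by $|B|_1$ costs $O(R_k|B|_2)$. This proves part 4. ∎

### 4.4 Propagation of errors

**Lemma 3.** *Let $Y_t\in\mathbb R^K$ be adapted, with $Y_0=0$. Suppose that before $t_*$ each step, with source $k$, satisfies*
$$\Delta Y_l=\theta S_{lk}Y_k+O(\eta^{3/2}\eta_l^{1/2};\ \eta\eta_l^{1/2}),$$
*where $\theta$ is determined by the past and $|\theta|\le1+2/\Lambda$. Then with probability at least $1-\Lambda^{-3}$, we have $|Y_l|\lesssim\sqrt{\eta\eta_l}$ for all $l$ and all $t\le t_*$.*

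*Proof.* We first show that the steps performed in any one round satisfy
$$\sum_{\text{steps in the round}}S_{lk}\le(1+2/\Lambda)\eta .\tag{14}$$
The leading constant $1$ is essential. At the start of the round, $G^{-1}\succeq\eta^{-1}\sum_{k\text{ active}}\Sigma_k$. At that moment, therefore,
$$\sum_{k\text{ active}}S_{lk}\le\eta\operatorname{tr}\Sigma_lG\le(1+1/\Lambda)\eta.$$

A regular step with source $k'$ changes $G$ by $H\Sigma_{k'}G-qHxx^\top H$. The operator $qHxx^\top H$ has rank at most one and lies between $0$ and $H$. For active $k$, (12) thus gives
$$\|\Sigma_l^{1/2}\Delta G\,\Sigma_k^{1/2}\|_F\le\|\Sigma_l^{1/2}H\Sigma_{k'}^{1/2}\|\,\|\Sigma_{k'}^{1/2}G\Sigma_k^{1/2}\|_F+2\sqrt{\eta_l\eta}\lesssim\sqrt{\eta/\nu}.$$
So $\sqrt{S_{lk}}=\|\Sigma_l^{1/2}G\Sigma_k^{1/2}\|_F$ changes by $O(\sqrt{\eta/\nu})$ within the round. This proves (14).

Next consider the accumulated $O(\cdot\,;\cdot)$ terms. By (8), their conditional means sum to $O(\sqrt{\eta\eta_l})$, and their conditional variances sum to $O(\eta\eta_l)$. Split time into $O(1)$ intervals on each of which $\eta$ varies by at most a factor of two. (Recall that $O(1)$ absorbs $\log n$.) Apply Doob's inequality on each interval and take a union bound. With probability at least $1-\Lambda^{-3}$, the accumulated terms are $O(\sqrt{\eta\eta_l})$ at all times and for all $l$. Work on this event.

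Put $\mu_i=\max(i,u)$ and $\alpha_i=(1+5/\Lambda)/\mu_i$. Let $y_i$ be the largest $|Y_k|$ used in a step of round $i$ before $t_*$, or zero if there is none. Put $\Omega_m=\sum_{i\ge\max(m,1)}\alpha_iy_i$. By (14),
$$|Y_l|\le O(\sqrt{\eta\eta_l})+\Omega_m .$$
In particular $y_m\le O(1/\mu_m)+\Omega_m$, so
$$(1-\alpha_m)\Omega_m\le\Omega_{m+1}+O(\mu_m^{-2}).$$
We have $\sum_{j=m}^i1/\mu_j\le2+\log(\mu_i/\mu_m)$ and $\Lambda\ge\log(en)$. Hence $\prod_{j=m}^i(1-\alpha_j)^{-1}\lesssim\mu_i/\mu_m$. Iterating the recursion gives
$$\Omega_m\lesssim\sum_{i=m}^n\frac1{\mu_i^2}\cdot\frac{\mu_i}{\mu_m}\lesssim\frac1{\mu_m}=\eta.\qquad∎$$

### 4.5 The path stays good

**Lemma 4.** *With probability at least $1-4\Lambda^{-2}$, every state, including the final one, is good.*

*Proof.* We bound each possible cause of stopping.

**Irregular steps.** A step is irregular with probability at most $4^4\,\mathbb E\zeta^4\lesssim\eta^2$. By (8), the total probability is $\lesssim1/\nu$, and hence at most $\Lambda^{-3}$.

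**Condition (G1).** Put $B'=G\Sigma_lG$. Then $\Delta\delta_l=\operatorname{tr}B'\Xi$, and (12) gives
$$|B'|_1=S_{lk}\lesssim\eta,\qquad [B']\lesssim\eta\sqrt{\eta_l}.$$
By Lemma 2(1), we may apply Lemma 3 to $\delta$ with $\theta=1/(1+\delta_k)$. The resulting exponent does not depend on $c_1,c_2,c_3$. Choose $c_1$ larger than it.

**Condition (G2).** Fix $j$. Let $\mathbf m'$ be the value of $\mathbf m$ after the step, and put
$$A=\sum_l(I+P\mathbf m')_{jl}\Sigma_l,\qquad B=GAG,\qquad B_0=G\Sigma_lGAG .$$
By (7), (12) and $\sum_lm_l\Sigma_l\preceq G^{-1}$, we have $\|G^{1/2}AG^{1/2}\|\lesssim1/\nu$. Together with (12), this yields
$$|B|_1\lesssim\frac1\nu,\qquad |B|_\infty\lesssim\frac\eta\nu,\qquad [B]\lesssim\frac{\sqrt\eta}\nu,\qquad [B_0]\lesssim\frac{\eta\sqrt{\eta_l}}\nu .\tag{15}$$
The definition of $Z$ gives
$$|B|_1=P_{jk}+Z_{jk}-P_{jk}S_{kk}.\tag{16}$$
By (10),
$$\Delta Z_{jl}=-P_{jk}S_{lk}+2\operatorname{tr}B_0\Xi+\operatorname{tr}(B\Xi B'\Xi).$$
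Apply Lemma 2(1,2), using (15), (16), $\delta_k\lesssim\eta$ and $P_{jk}S_{kk}S_{lk}\lesssim\eta^2/\nu$. The terms $P_{jk}S_{lk}$ cancel, leaving
$$\Delta Z_{jl}=S_{lk}Z_{jk}+\nu^{-1}O(\eta^{3/2}\eta_l^{1/2};\ \eta\eta_l^{1/2}).$$
Apply Lemma 3 to each row of $\nu Z$. The resulting exponent depends only on $c_1$. Choose $c_2$ larger than it.

**Condition (G3).** Keep the same $A$ and put $v=\sum_l(I+P\mathbf m')_{jl}\,g_l$. Expanding the quadratic functions $R_l$,
$$\Delta\Theta_j=-P_{jk}R_k-2v^\top\Delta\beta+\|A^{1/2}\Delta\beta\|^2 .$$
Let $\hat F=A^{1/2}FA^{1/2}$. By (6), (11), (15), (16) and (G2),
$$\operatorname{tr}\hat F=P_{jk}R_k+O(\varepsilon^2r_j/m),\qquad \operatorname{tr}\hat F\lesssim\varepsilon^2r_j,\qquad \|\hat F\|\lesssim\varepsilon^2r_j/m .$$
Also $mP_{jk}R_k\le\Theta_j\le2r_j$, so $\operatorname{tr}\hat F\lesssim r_j/m$. Taking geometric means of these bounds gives
$$\|\hat F\|_F\lesssim\varepsilon r_j/m,\qquad \operatorname{tr}\hat F\lesssim\varepsilon r_j/\sqrt m .$$
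Cauchy–Schwarz gives $(v^\top b)^2\le\Theta_j\,b^\top Ab$ for all $b$. Thus $v^\top Fv\le\Theta_j\|\hat F\|\lesssim\varepsilon^2r_j^2/m$.

Since $\eta\le1/m$, Lemma 2(3,4) yields
$$\Delta\Theta_j=O(\varepsilon r_j/m;\ \varepsilon r_j/\sqrt m).$$
By (8) and Doob's inequality, $\max_{t\le t_*}|\Theta_j-r_j|\lesssim\varepsilon r_j$ with probability at least $1-\Lambda^{-3}$. The exponent depends only on $c_1,c_2$. Choose $c_3$ larger than it.

**Condition (G4).** Condition on a good state at the start of round $2h$. All sources are active, because $2h\le\nu\le\min_kn_k$. So $G=(Q+2hW)^{-1}$.

Let $s_i$ be the eigenvalues of $W^{1/2}Q^{-1}W^{1/2}$. Those of $W^{1/2}GW^{1/2}$ are $s_i/(1+2hs_i)$. Splitting according to whether $2hs_i\le1$, and using (11), we obtain
$$d_*:=\sum_i\frac{us_i}{1+us_i}\le2u\operatorname{tr}WG+16h^2\operatorname{tr}(WGWG)\le36K^2h\Lambda^{-8}.$$

The next $h$ rounds supply $Kh$ fresh samples $x_i$. Let $\mathcal B=\{b:b^\top(Q+uW)b\le2u\}$, and let $\epsilon_i$ be independent random signs. The symmetrization and contraction inequalities [11], followed by Cauchy–Schwarz, give
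$$\mathbb E\sup_{b\in\mathcal B}\sum_i\big(\mathbb E|x_i^\top b|-|x_i^\top b|\big)\le2\,\mathbb E\sup_{b\in\mathcal B}\sum_i\epsilon_ix_i^\top b\le2\sqrt{2hd_*}.$$
The supremum is nonnegative. By Markov's inequality, it is at most $h/(4L)$ except with probability $8L\sqrt{2d_*/h}\le\Lambda^{-3}$. Work on this event.

Take $b$ with $b^\top Wb=1$ and $b^\top Qb\le u$, so that $b\in\mathcal B$. Assumption (A) and Hölder's inequality give $\mathbb E_k|x^\top b|\ge\|\Sigma_k^{1/2}b\|/(2L)$. Hence $\sum_i\mathbb E|x_i^\top b|\ge h/(2L)$, and
$$\sum_i(x_i^\top b)^2\ge\frac1{Kh}\Big(\frac h{4L}\Big)^2\ge u .$$
Since $\lambda_k\le1$, we have $Q\succeq uW$ after these rounds. This persists because $Q$ increases.

The failure probabilities sum to at most $(2K+3)\Lambda^{-3}\le4\Lambda^{-2}$. ∎

At the final state $\Theta_j=R_j(\hat\beta)$, so Lemma 4 proves (4).

### 4.6 The predicted covariance is almost conserved

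The definitions of $Z$ and $\Theta$ give the exact identity
$$R+S\mathbf m\Theta-\Theta=Z^\top\mathbf mR.$$
For the current source $k$, the $k$th entry on the right is $\lesssim(\eta/\nu)m\rho\le\varepsilon^2r_k$. Using (G3) and the nonnegativity of $R$ and $S$, we deduce
$$R_k+(S\mathbf mr)_k=r_k+O(\varepsilon r_k).\tag{17}$$

For $0\le w\le\varepsilon^{-2}$, define
$$C_t^w=G_tV_tG_t+\sum_{s<t}F_s,\qquad V_t=\sum_l(m_l+w)r_l\Sigma_l .$$
For $w=0$, the first term predicts the covariance still to come, and the second records the covariance produced so far. Positive $w$ is needed only to bound the last steps. We have $C_0^0=C$. Since $w\le\nu\le n_l$ and $R_k\le2r_k$,
$$C_0^w\preceq2C,\qquad F_t\preceq\frac{2C_t^w}{m+w}.\tag{18}$$

**Lemma 5.** *If $v$ is determined by the past and $\varphi=v^\top C_t^wv$, then*
$$v^\top\Delta C^w\,v=O\Big(\frac{(\varepsilon+w\varepsilon^2)\varphi}m;\ \frac{\varepsilon\varphi}{\sqrt m}\Big).$$

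*Proof.* Put $V'=V-r_k\Sigma$ and $f=v^\top G\Sigma Gv$, so that $(m+w)r_kf\le\varphi$. Define
$$B=Gvv^\top G,\qquad B'=GV'G,\qquad B_0=GV'Gvv^\top G.$$
By (10),
$$v^\top\Delta C^w\,v=(R_k-r_k)f+2\operatorname{tr}B_0\Xi+\operatorname{tr}(B\Xi B'\Xi).$$
Here $|B|_1=|B|_2=f$. By (6), (11) and (17),
$$|B'|_1=r_k-R_k+O\big((\varepsilon+w\varepsilon^2)r_k\big).\tag{19}$$
In particular $|B'|_1\lesssim r_k$. By (6) and (11), also $|B'|_1\lesssim(m+w)\varepsilon^2r_k$. Taking the geometric mean gives $|B'|_1\lesssim\varepsilon\sqrt{m+w}\,r_k$.

Next, $\|G^{1/2}VG^{1/2}\|\lesssim\rho$, so $|B'|_\infty\lesssim\eta\rho\lesssim\varepsilon^2r_k$. Hence $[B']\lesssim\varepsilon r_k$. Finally, $B_0$ has rank at most one, and
$$|B_0|_1=|B_0|_2\le\sqrt{|B'|_\infty\,\varphi f}\lesssim\varepsilon\varphi/\sqrt m .$$
Insert these bounds into Lemma 2(1,2). By (19), the main term $f|B'|_1$ cancels $(R_k-r_k)f$ up to the stated error. ∎

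Fix $w_0=\varepsilon^{-2}\Lambda^{-c_4}$. Choose the absolute constant $c_4$ so that, for $w\in\{0,w_0\}$, the relative drifts in Lemma 5 sum to at most $1$ over all steps. The relative variances also sum to at most $1$.

For deterministic $v$, iterating the conditional second moment therefore gives $\|v^\top C_t^wv\|_{L^2}\lesssim v^\top Cv$. Summing the drift and martingale increments for $w=0$ then gives
$$\|v^\top(C_t^0-C)v\|_{L^2}\lesssim\varepsilon\,v^\top Cv .$$
By polarization and rescaling,
$$\|v^\top(C_t^0-C)v'\|_{L^2}\lesssim\varepsilon\sqrt{v^\top Cv\cdot v'^\top Cv'}.$$
Put $\Gamma_t=TC_t^0T^\top$ and $\Gamma_t^+=TC_t^{w_0}T^\top$. Summing over an orthonormal basis, we obtain
$$\|\operatorname{tr}\Gamma_t-\operatorname{tr}\Gamma\|_{L^2}+\big\|\,\|\Gamma_t-\Gamma\|_F\big\|_{L^2}\lesssim\varepsilon\operatorname{tr}\Gamma,\qquad \|\operatorname{tr}\Gamma_t^+\|_{L^2}\lesssim\operatorname{tr}\Gamma .\tag{20}$$

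### 4.7 Proof of (3)

Put
$$\xi_t=T\beta_t-z,\qquad \Psi_t=\xi_t^\top\Gamma_t\xi_t,\qquad \mathcal E=\varepsilon\operatorname{tr}\Gamma+\|\Gamma\|_F+\sqrt{\xi^\top\Gamma\xi}.$$
By (20), $\mathbb E\|\Gamma_t\|_F^2\lesssim\mathcal E^2$. We first show that $\mathbb E\Psi_t\lesssim\mathcal E^2$.

Conditionally on the past, Lemma 2(3,4) and (18) give
$$|\mathbb E\,v^\top\Delta\xi|\lesssim\frac{\sqrt{v^\top\Gamma_tv}}m,\qquad \|v^\top\Delta\xi\|_{L^4}^2\lesssim\frac{v^\top\Gamma_tv}m,\qquad \|\Delta\xi\|_{L^4}^2\lesssim\frac{\operatorname{tr}\Gamma_t^+}{m+w_0}.\tag{21}$$
Lemma 5 and polarization give, again conditionally,
$$\|v^\top\Delta\Gamma\,v'\|_{L^2}^2\lesssim\frac{\varepsilon^2}m\,(v^\top\Gamma_tv)(v'^\top\Gamma_tv').$$
The increment $\Delta\Psi$ is a sum of five terms. These estimates, Lemma 5 and Cauchy–Schwarz bound their conditional means as follows:
$$\begin{aligned}
\mathbb E\,\xi_t^\top\Delta\Gamma\,\xi_t&\lesssim\varepsilon\Psi_t/m,\\
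2\,\mathbb E\,\Delta\xi^\top\Gamma_t\xi_t&\lesssim\|\Gamma_t\|_F\sqrt{\Psi_t}/m,\\
\mathbb E\,\Delta\xi^\top\Gamma_t\Delta\xi&\lesssim\|\Gamma_t\|_F^2/m,\\
2\,\mathbb E\,\Delta\xi^\top\Delta\Gamma\,\xi_t&\lesssim\varepsilon\operatorname{tr}\Gamma_t\,\sqrt{\Psi_t}/m,\\
\mathbb E\,\Delta\xi^\top\Delta\Gamma\,\Delta\xi&\lesssim\frac{\varepsilon\operatorname{tr}\Gamma_t\operatorname{tr}\Gamma_t^+}{(m+w_0)\sqrt m}.
\end{aligned}$$
Take full expectations and sum over steps. Use (8), (20) and
$$\sum_{t<n}\frac1{(m+w_0)\sqrt m}\lesssim w_0^{-1/2}\lesssim\varepsilon.$$
The finite number $\psi=\max_t\mathbb E\Psi_t$ then satisfies
$$\psi\le\mathcal E^2+O\big(\varepsilon\psi+\mathcal E\sqrt\psi+\mathcal E^2\big).$$
Hence $\psi\lesssim\mathcal E^2$.

Now $\Delta\|\xi\|^2=2\xi_t^\top\Delta\xi+\|\Delta\xi\|^2$. By Lemma 2(4), (18), (21) and $\sqrt\eta\lesssim\varepsilon$,
$$\Delta\|\xi\|^2=\operatorname{tr}(TF_tT^\top)+O\Big(\frac{\sqrt{\Psi_t}+\varepsilon\operatorname{tr}\Gamma_t+\|\Gamma_t\|_F}m;\ \sqrt{\frac{\Psi_t}m}+\frac{\operatorname{tr}\Gamma_t^+}{m+w_0}\Big).$$
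Since $\sum_{t<n}(m+w_0)^{-2}\lesssim\varepsilon^2$, both the accumulated drift error and the martingale error have $L^1$ norm $\lesssim\mathcal E$. Therefore
$$\mathbb E\Big|\,\|\xi_{t_*}\|^2-\|\xi\|^2-\sum_{t<t_*}\operatorname{tr}(TF_tT^\top)\Big|\lesssim\mathcal E.\tag{22}$$

On the event of Lemma 4, we have $t_*=n$ and $\xi_n=T\hat\beta-z$. The sum in (22) then equals $\operatorname{tr}\Gamma_n$, because $V_n=0$ when $w=0$. Markov's inequality, applied to (20) and (22), proves (3). The total failure probability is at most $6\Lambda^{-2}\le1/\Lambda$. This completes part (a).

### 4.8 Proof of part (b)

We add noise to balance the sources, and then subtract its effect. Keep the normalization $a_k=1$. If $\rho=0$, all labels vanish and there is nothing to prove.

Otherwise, give each sample of source $k$ an independent symmetric variable
$$\omega=\pm\sqrt{\rho\,(\lambda_k+\operatorname{tr}\Sigma_k\bar G^2)}.$$
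Consider the three problems with labels $\omega$, $y+\omega$ and $y-\omega$. Each satisfies (A) with $3L$ in place of $L$, and has the same $\nu$ as the original problem. By (5):

- The first has centre $0$, risks $\rho$ on all sources, and covariance $C^\sharp$.
- The other two have centre $\bar\beta$, risks $r_k+\rho$, and covariance $C+C^\sharp\preceq2C^\sharp$.

All three therefore have $\kappa\le2$. Let $\hat\beta_\omega$ be the estimator for the labels $\omega$. The estimator is linear in the labels, and
$$\|T\hat\beta-z\|^2=\tfrac12\|T(\hat\beta+\hat\beta_\omega)-z\|^2+\tfrac12\|T(\hat\beta-\hat\beta_\omega)-z\|^2-\|T\hat\beta_\omega\|^2 .$$
Apply part (a), with $\Lambda^2$ in place of $\Lambda$, to each term. The three predictions combine to $\mathcal R$, and each error has the form claimed in (b). Enlarging $c_0$ completes the proof. ∎
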